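\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Tate}{\widehat{\Ho}{}^0}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}

\begin{document}

\title{Brauer Pairs and Hochschild Varieties of Finite Group Schemes}
\author{Claude}
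\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a Brauer homomorphism to each $p$-point of an arbitrary finite group scheme, and prove that the resulting Brauer pairs of a block parametrize the points of its Hochschild variety. This yields rank varieties for Hochschild support, and a description of the projective Hochschild variety in terms of flat maps into the block alone. We also prove the analogue of Brauer's third main theorem for all Frobenius kernels of a reductive group, in characteristic greater than the Coxeter number.
\end{abstract}

\maketitle

Fix an algebraically closed field $k$ of characteristic $p>0$, a finite group scheme $G$ over $k$, and a block $B$ of the group algebra $kG$. Two varieties are attached to $B$. The first, $V_G(\mathcal B)$, is the union of the support varieties of the $B$-modules inside the cohomology variety $V_G$. It can be computed by restricting modules along the $p$-points of E. Friedlander and J. Pevtsova \cite{FP1}, but it depends on the Hopf algebra containing $B$. The second, $X_B$, is the spectrum of the even Hochschild cohomology ring of $B$. It depends only on $B$, but its definition gives no way of finding its points.

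For finite groups, $X_B$ is understood through local block theory. M. Linckelmann \cite{L2} identified it with the variety of block cohomology, which is stratified by the Brauer pairs of $B$ with elementary abelian first component \cite{L1}; see also \cite{PW}. For the principal block $B_0$ one gets $X_{B_0}\cong V_G$, in accordance with Brauer's third main theorem. These results rest on defect groups, which general finite group schemes lack. In that generality, P. Sobaje \cite{So1} constructed a finite surjection $X_B\to V_G(\mathcal B)$, and showed that it is an isomorphism for $B_0$ if $B_0$ is local or $\dim V_G\le 1$. Following R. Farnsteiner \cite{Far}, he also studied the flat maps $k[t]/(t^p)\to B$ as an intrinsic substitute for $p$-points, and proved that the two notions give the same space for local principal blocks.

In this paper we determine the points of $X_B$ for every block of every finite group scheme. Section 1 collects the results that we need. In Section 2 we associate to a flat map $\beta: k[t]/(t^p)\to B$, with $u=\beta(t)$, the algebra
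$$B(\beta)=\{b\in B \mid ub=bu\}\Big/\Big\{\textstyle\sum_{i=0}^{p-1}u^ibu^{p-1-i}\;\Big|\; b\in B\Big\}.$$
A \emph{Brauer pair} consists of such a map and a block of $B(\beta)$, and it determines a point of $X_B$. For suitable $p$-points of a finite group, $kG(\beta)$ is the group algebra of a centralizer, and we recover the pairs of J. Alperin and M. Brou\'e \cite{AB}. For infinitesimal groups, centralizers give the wrong answer (Example \ref{sl2}).

Our main result, Theorem \ref{main}, is proved in Section 3. It says that the fiber of $X_B\to V_G$ over the point defined by a $p$-point $\alpha$ is in bijection with the set of blocks of $B(\alpha)$. It also says that the point belonging to a block $e$ lies in the Hochschild support variety of a module $M$ exactly when $e$ is nonzero on $\ker u/u^{p-1}M$. The heart of the proof is that every central idempotent of $B(\alpha)$ lifts to Hochschild cohomology. One step, Lemma \ref{split}, adapts an argument which J. Carlson and J. Rickard \cite{CR} carried out for finite groups using centralizers.

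In Section 4 we remove the group scheme from the description. Brauer pairs can be ordered by the modules that they detect, and Theorem \ref{intrinsic} shows that the maximal ones form a space homeomorphic to $\Proj X_B$. This is the analogue, for an arbitrary block, of the Friedlander--Pevtsova description of $\Proj V_G$.

Section 5 treats the Frobenius kernels $\bG_r$ of a reductive group, for $p$ greater than the Coxeter number. We prove in Theorem \ref{third} that for every $r$, the Hochschild cohomology of the principal block, and of every regular block, is isomorphic modulo nilpotent elements to the cohomology ring of $\bG_r$. Equivalently, Brauer's third main theorem holds. The main tool is the induction theorem of P. Achar and S. Riche \cite{AR}. The closest earlier results known to us are the computations of Hochschild cohomology for the principal block of the small quantum group \cite{BL}, which is the counterpart of the case $r=1$, and for the first Frobenius kernel of $SL_2$ \cite{KN}.

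\section{Notation and Background}

We write $A=kG$, with antipode $s$, and identify $A^e=A\otimes A^{op}$ with $k(G\times G)$ by means of $s$. Modules are finite dimensional, apart from one coordinate ring in Section 5. The superscript $\bullet$ denotes the even part of a graded ring or module. For $p=2$ it is customary to keep the odd part as well, but this does not affect the spectra.

For a bimodule $W$, viewed as a $G$-module under the adjoint action, there is an isomorphism
\begin{equation}\label{shapiro}
\HH^*(A,W)\cong \Ho^*(G,W).
\end{equation}
It restricts an element of $\Ext^*_{A^e}(A,W)$ along $(1\otimes s)\Delta:A\to A^e$ and composes it with the unit map $k\to A$. It is natural in $G$ and $W$, and respects cup products (see the appendix of \cite{PeW}).

Let $V_G$ be the maximal ideal spectrum of $\Ho^\bullet(G,k)$. If $B$ is a block or a sum of blocks, let $X_B$ be that of $\HH^\bullet(B)$. Thus $X_A$ is the disjoint union of the varieties of the blocks. The unit map $k\to A$ induces a homomorphism $\Ho^\bullet(G,k)\to\HH^\bullet(A)$, which we suppress from the notation, and a morphism
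$$\pi: X_A\to V_G.$$
By \cite{FS}, $\Ho^\bullet(G,k)$ is finitely generated and every $\Ho^*(G,W)$ is a finite module over it. In particular $\pi$ is finite.

The varieties above are cones: $c\in k$ acts by $\zeta(c\cdot x)=c^n\zeta(x)$ for $\zeta$ of degree $2n$. Each block contributes one vertex to $X_A$, and the vertices form the fiber $\pi^{-1}(0)$. A \emph{line} is a set $k\cdot x$ with $x$ not a vertex, and $\Proj X_B$ is the space of lines in $X_B$. We disregard vertices when comparing subvarieties.

A class $\zeta\in\HH^\bullet(A)$ has an image $\zeta_M\in\Ext^\bullet_A(M,M)$ under $A\to\End_k(M)$. These classes commute with all morphisms in the derived category, and for $z\in\Ho^\bullet(G,k)$ we have $z_M=z\otimes M$. Let $X(M,N)\subseteq X_A$ be the support of $\Ext^*_A(M,N)$, and set $X(M)=X(M,M)$. Then $\pi(X(M))$ is the usual support variety $V_G(M)$. The finiteness just recalled allows us to use the following facts.

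\begin{prop}[\cite{SS,EHSST}]\label{support}
Let $M$ and $N$ be modules for a sum of blocks $B$, and let $S$ run over the simple $B$-modules.
\begin{enumerate}
\item $X(M,N)\subseteq X(M)\cap X(N)$, $X(M)=\bigcup_S X(M,S)$, and $X_B=\bigcup_S X(S)$.
\item If $\zeta$ is homogeneous of positive degree, then the mapping cone of $\zeta_M$ in the stable category has as its variety the zero set of $\zeta$ in $X(M)$. Hence every closed subset of $\Proj X_B$ is $\Proj X(M)$ for some $M$.
\item If $M$ is indecomposable, then $\Proj X(M)$ is connected or empty.
\end{enumerate}
\end{prop}

Let $\Lambda=k[t]/(t^p)$, regarded as the group algebra of $\mathbb G_{a(1)}$, so that $t$ is primitive. We have $\Ho^\bullet(\Lambda,k)=k[\theta]$ with $\theta$ of degree $2$, and the substitution $t\mapsto ct$ multiplies $\theta$ by $c^p$. A \emph{flat-point} of $B$ is an algebra map $\beta:\Lambda\to B$ which makes $B$ a free left $\Lambda$-module. Since $B$ is a Frobenius algebra, it is then free on the right too. A \emph{$p$-point} of $G$ is a flat-point $\alpha$ of $A$ which factors through $kE$ for some unipotent abelian subgroup scheme $E$. Its composite with the projection onto $B$ is a flat-point of $B$, again written $\alpha$. Restricting along $\alpha$ and setting $\theta=1$ defines a point $v_\alpha\in V_G$.

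\begin{thm}\label{fp}
\begin{enumerate}
\item \cite{FP1,FP2} The points $v_\alpha$ are exactly the nonzero points of $V_G$, and $v_\alpha\in V_G(M)$ if and only if $\alpha^*M$ is not free.
\item \cite{FP2,BIKP} If $V_G(M)\subseteq V_G(N)$, then $M$ lies in the thick tensor ideal of the stable category generated by $N$.
\end{enumerate}
\end{thm}

We also use Dade's lemma \cite[5.8]{Ben}: a module for $k[t_1,t_2]/(t_1^p,t_2^p)$ is free if every nonzero $at_1+bt_2$ acts freely on it.

\section{The Brauer Homomorphism}

For a $\Lambda$-module $L$, put $\Tate(L)=\ker t/t^{p-1}L$. This vanishes if and only if $L$ is free. For $n>0$, multiplication by $\theta^n$ identifies $\Tate(L)$ with $\Ho^{2n}(\Lambda,L)$. Setting $\theta=1$ therefore gives a natural map $\Ho^\bullet(\Lambda,L)\to\Tate(L)$, compatible with cup products.

\begin{defn}
Let $\beta$ be a flat-point of $B$, and $u=\beta(t)$. For a $B$-module $M$, set $M_\beta=\Tate(\beta^*M)$. For a $B$-bimodule $W$, set $W(\beta)=\Tate(W)$, where $t$ acts by $(\ad u)(w)=uw-wu$. The \emph{Brauer homomorphism} is the composite
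$$\Br_\beta:\HH^\bullet(B,W)\longrightarrow\HH^\bullet(\Lambda,W)\cong\Ho^\bullet(\Lambda,W)\longrightarrow W(\beta).$$
\end{defn}

Since $(\ad u)^{p-1}(b)=\sum_i u^ibu^{p-1-i}$, the \emph{Brauer quotient} $B(\beta)$ is the algebra displayed in the introduction. It acts on $M_\beta$, and $\Br_\beta:\HH^\bullet(B)\to B(\beta)$ is an algebra map. Functors such as $M\mapsto M_\beta$ are familiar from the work of M. Duflo and V. Serganova on Lie superalgebras \cite{DS}, and from semisimplification (see for instance \cite{HKP}).

If $W=\Hom_k(M,N)$, then $W(\beta)$ is the space of stable $\Lambda$-maps from $\beta^*M$ to $\beta^*N$, and $\Br_\beta(\phi)=\theta^{-n}\beta^*\phi$ for $\phi\in\Ext^{2n}_B(M,N)$. In particular $\Br_\beta$ respects Yoneda products. By naturality in $W$,
\begin{equation}\label{action}
\Br_\beta(\zeta_M)\ \text{ is multiplication by }\ \Br_\beta(\zeta).
\end{equation}

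\begin{lemma}\label{central}
The image of $\HH^\bullet(B)$ in $B(\beta)$ is central. If $\alpha$ is a $p$-point and $z\in\Ho^\bullet(G,k)$, then $\Br_\alpha(z)-z(v_\alpha)$ is nilpotent in $A(\alpha)$.
\end{lemma}

\begin{proof}
The first claim is clear in degree $0$. Let $\varphi$ be a Hochschild cocycle of degree $2n>0$, and let $c\in B$ commute with $u$. Consider the cochain
$$(a_1,\dots,a_{2n-1})\mapsto\sum_{i=0}^{2n-1}(-1)^i\varphi(a_1,\dots,a_i,c,a_{i+1},\dots,a_{2n-1}).$$
On arguments from $\beta(\Lambda)$, which commute with $c$, its coboundary is $\pm(c\varphi-\varphi c)$. Thus $\Br_\beta(\varphi)$ commutes with the class of $c$.

Now let $\alpha$ factor through $kE$, with $E$ unipotent. By \eqref{shapiro}, the image of $z$ in $\HH^\bullet(kE,A)$ comes from $\HH^\bullet(kE,kE)$. So $\Br_\alpha(z)$ is represented by an element $c\in kE$. Applying \eqref{action} to the trivial module shows that $c-z(v_\alpha)$ lies in the augmentation ideal of $kE$, which is nilpotent.
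\end{proof}

\begin{defn}
A \emph{Brauer pair} of $B$ is a pair $(\beta,e)$, where $\beta$ is a flat-point of $B$ and $e$ is a block idempotent of $B(\beta)$. We define $x(\beta,e)\in X_B$ by requiring that $e(\Br_\beta(\zeta)-\zeta(x(\beta,e)))$ be nilpotent for all $\zeta\in\HH^\bullet(B)$.
\end{defn}

Any idempotent $e\in B(\beta)$ lifts to an idempotent $\te\in B$ commuting with $u$. The functor $M\mapsto\te M$ from $B$-modules to $\Lambda$-modules is exact and preserves projectives, and $\Tate(\te M)=eM_\beta$. Hence the modules with $eM_\beta=0$ form a thick subcategory of the stable category. The left adjoint $B\te\otimes_\Lambda-$ is also exact and preserves projectives. Setting $N_e=B\te\otimes_\Lambda k$, we obtain
\begin{equation}\label{adjoint}
\Ext^*_B(N_e,M)\cong\Ho^*(\Lambda,\te M),
\end{equation}
naturally in $M$, and likewise for Tate cohomology.

\begin{lemma}\label{pair}
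Let $(\beta,e)$ be a Brauer pair of $B$, and let $x=x(\beta,e)$.
\begin{enumerate}
\item If $eM_\beta\ne0$, then $x\in X(M)$.
\item The point $x$ is not a vertex, $X(N_e)=k\cdot x$, and $e(N_e)_\beta\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{action} and \eqref{adjoint}, a class $\zeta$ of degree $2d$ acts on $\Ext^{>0}_B(N_e,M)$ as $\theta^d e\Br_\beta(\zeta)$. This action is nilpotent if $\zeta(x)=0$, and injective otherwise. If $eM_\beta=0$, then $\Ext^{>0}_B(N_e,M)=0$. If $eM_\beta\neq0$, then $\Ext^{>0}_B(N_e,M)$ is infinite dimensional and finitely generated, so $x$ is not a vertex and $X(N_e,M)=k\cdot x$. This proves (1).

There is a simple module $S$ with $eS_\beta\ne0$. Indeed, a bimodule composition series of $B$ induces a filtration of $\te B$ with quotients $\te S\otimes S'$, where $S$ and $S'$ are simple left and right modules. If every $\te S$ were free over $\Lambda$, then $\ad u$ would act freely on $\te B$, giving $eB(\beta)=0$. Therefore $x$ is not a vertex, and $X(N_e)=\bigcup_SX(N_e,S)=k\cdot x$. In particular $\Ext^{>0}_B(N_e,N_e)\neq0$, so $e(N_e)_\beta\ne0$.
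\end{proof}

\begin{ex}\label{groups}
Let $G$ be a finite group, and $E=\langle g_1,\dots,g_n\rangle$ an elementary abelian $p$-subgroup of rank $n\geq1$. Let $\alpha(t)=u=\sum a_i(g_i-1)$, where the $a_i$ are linearly independent over $\mathbb F_p$. By Quillen's stratification, such $p$-points account for all nonzero points of $V_G$. We claim that $A(\alpha)=kC_G(E)$.

The span of a double coset $EgE$ is a permutation module for $E\times E$ with point stabilizer $E_g=\{(y,g^{-1}yg)\mid y\in E\cap gEg^{-1}\}$. Its rank variety is $k\otimes E_g$. The operator $\ad u$ corresponds to the vector $(a,a)\in k\otimes(E\times E)$, and the smallest $\mathbb F_p$-rational subspace containing this vector is the diagonal. So $\ad u$ acts freely on the span of $EgE$ unless $g$ centralizes $E$, in which case it acts as zero. This proves the claim, and shows that on the center of $kG$ the map $\Br_\alpha$ is the classical Brauer homomorphism.
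\end{ex}

\begin{ex}\label{sl2}
Let $A$ be the restricted enveloping algebra of $\mathfrak{sl}_2$, with $p\ge5$, and let $u=\alpha(t)$ be a nonzero nilpotent element of $\mathfrak{sl}_2$. Each of the $(p-1)/2$ non-simple blocks $B$ has a simple module of dimension less than $p$, so $B(\alpha)\neq0$. Thus $A(\alpha)$ has at least $(p-1)/2$ blocks. The centralizer of $u$ in $\mathfrak{sl}_2$ is $ku$, whose restricted enveloping algebra has only one.
\end{ex}

\section{The Variety $X_B$}

Let $\alpha$ be a $p$-point of $G$, and $u=\alpha(t)$. By Lemma \ref{central}, each $x(\alpha,e)$ lies over $v_\alpha$. We will show that these points are distinct and fill out the fiber.

Call $\alpha$ \emph{rigid} if there is a class $\eta\in\Ho^2(G,k)$ with $\eta(v_\alpha)=1$. The general case will be reduced to this one. In the next three results $\alpha$ is rigid, $e$ is any central idempotent of $A(\alpha)$, and $f=1-e$. We choose lifts $\te$ and $\tf=1-\te$ commuting with $u$.

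\begin{lemma}\label{corner}
The $\Lambda$-bimodules $\te A\tf$ and $\tf A\te$ are free.
\end{lemma}

\begin{proof}
For $(a,b)\ne(0,0)$, the map
$$\delta_{a,b}:\Lambda\to A^e,\qquad t\mapsto a(u\otimes1)-b(1\otimes u),$$
is a $p$-point of $G\times G$. Its composites with the two projections $k(G\times G)\to kG$ send $t$ to $au$ and to $-b\,s(u)$. Hence the class $\eta\otimes1-1\otimes\eta$ takes the value $a^p-cb^p$ at the corresponding point of $V_{G\times G}$, with $c$ independent of $a$ and $b$.

This class restricts to zero on the diagonal subgroup, and the bimodule $A$ is induced from the diagonal. So the class vanishes on $V_{G\times G}(A)$. By Theorem \ref{fp}(1), there is at most one ratio $(a:b)$ for which $\delta_{a,b}^*A$ is not free. That ratio is $(1:1)$, because $\Tate(\delta_{1,1}^*A)=A(\alpha)$ maps onto $k$ under the counit.

The summand $\te A\tf$ of $A$ is therefore free along $\delta_{a,b}$ for $a\neq b$. It is also free for $a=b$, since $eA(\alpha)f=0$. Dade's lemma now applies. The same argument works for $\tf A\te$.
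\end{proof}

\begin{lemma}\label{split}
If $V_G(N)\subseteq k\cdot v_\alpha$, then $N$ has an endomorphism $\sigma$ such that $\Br_\alpha(\sigma)$ is multiplication by $e$.
\end{lemma}

\begin{proof}
Let $\alpha$ factor through $kE$, with $E$ unipotent, and put $L=kE/kEu$. For any $G$-module $V$ we have $V\otimes(A/Au)\cong A\otimes_{kE}(V\otimes L)$. Since the composition factors of $V$ over $E$ are trivial, this module is filtered by copies of $A/Au$. Thus the thick subcategory generated by $A/Au$ is a tensor ideal. The class of $1$ is nonzero in $(A/Au)_\alpha$, as it maps to $1\in k_\alpha$. Hence $v_\alpha\in V_G(A/Au)$, and by Theorem \ref{fp}(2) the module $N$ lies in the thick subcategory generated by $A/Au=N_e\oplus N_f$.

By Lemma \ref{corner}, the $\Lambda$-modules $\tf N_e=\tf A\te\otimes_\Lambda k$ and $\te N_f$ are free. So by \eqref{adjoint} there are no nonzero stable maps of any degree between $N_e$ and $N_f$, in either direction. It follows that $N\cong N'\oplus N''$ in the stable category, with $N'$ in the thick subcategory generated by $N_e$ and $N''$ in that generated by $N_f$. Then $\tf N'$ and $\te N''$ are free. Thus $e$ acts stably as the identity on $\alpha^*N'$ and as zero on $\alpha^*N''$. Let $\sigma$ represent the projection onto $N'$.
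\end{proof}

We next remove the condition on $N$, at the cost of passing to positive degrees.

\begin{prop}\label{lift}
Let $M$ and $N$ be any modules. For each homogeneous $\phi\in\Ext^\bullet_A(M,N)$ there is a homogeneous $\psi\in\Ext^\bullet_A(M,N)$ with $\Br_\alpha(\psi)=e\Br_\alpha(\phi)$.
\end{prop}

\begin{proof}
Write $\Br=\Br_\alpha$. By Lemma \ref{central}, $\Br(\eta^{p^j})=1$ for large $j$. We can therefore make the degree of a class as large as we wish without changing its image under $\Br$.

Choose homogeneous $z_1,\dots,z_m\in\Ho^\bullet(G,k)$ of positive degree whose common zero set is $k\cdot v_\alpha$. We prove by descending induction on $i$ that the proposition holds whenever $z_1,\dots,z_i$ vanish on $V_G(N)$. The case $i=0$ is the full statement. For $i=m$, take $\psi=\sigma\phi$ with $\sigma$ as in Lemma \ref{split}.

Assume the claim for some $i\geq 1$, and suppose that $z_1,\dots,z_{i-1}$ vanish on $V_G(N)$. Let $z=z_i$ have degree $d$. For $j\ge1$, form a triangle in the stable category
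$$\Omega^{jd}N\xrightarrow{\ z^j\ }N\xrightarrow{\ \iota_j\ }C_j\xrightarrow{\ \partial_j\ }\Omega^{jd-1}N.$$
All of $z_1,\dots,z_i$ vanish on $V_G(C_j)$. By Lemma \ref{central} and finite generation, we can choose $n$ such that
\begin{enumerate}
\item[(a)] $\Br(z^n)=0$;
\item[(b)] $z^n$ kills every element of $\Ext^*_A(M,N)$ that is killed by some power of $z$.
\end{enumerate}
The factorization $z^{2n}=z^nz^n$ gives a map $\kappa:C_{2n}\to C_n$ with $\kappa\iota_{2n}=\iota_n$ and $\partial_n\kappa=z^n\partial_{2n}$.

By induction there is a homogeneous $\chi\in\Ext^\bullet_A(M,C_{2n})$ with $\Br(\chi)=e\Br(\iota_{2n}\phi)$, and we may take its degree to exceed $2nd$. Then $\partial_{2n}\chi$ belongs to $\Ext^{>0}_A(M,N)$ and is killed by $z^{2n}$. By (b),
$$\partial_n\kappa\chi=z^n\partial_{2n}\chi=0.$$
So $\kappa\chi=\iota_n\psi$ for some $\psi\in\Ext^\bullet_A(M,N)$. Module maps commute with multiplication by $\te$, and hence
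$$\Br(\iota_n)\Br(\psi)=\Br(\kappa)\,e\Br(\iota_{2n})\Br(\phi)=\Br(\iota_n)\,e\Br(\phi).$$
By (a) and \eqref{action}, the first map of the triangle for $j=n$ becomes zero on applying $\alpha^*$. Thus $\Br(\iota_n)$ is a split monomorphism in the stable category of $\Lambda$, and can be cancelled.
\end{proof}

\begin{thm}\label{main}
Let $B$ be a block of a finite group scheme $G$, and let $\alpha$ be any $p$-point of $G$.
\begin{enumerate}
\item The map $e\mapsto x(\alpha,e)$ is a bijection from the set of blocks of $B(\alpha)$ to the fiber of $\pi:X_B\to V_G$ over $v_\alpha$.
\item For every $B$-module $M$, we have $x(\alpha,e)\in X(M)$ if and only if $eM_\alpha\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $A(\alpha)$ is the product of the algebras $B(\alpha)$, it suffices to prove both statements with $A$ in place of $B$.

\emph{Reduction to the rigid case.} Let $G'=G\times\mathbb G_{a(1)}$, with group algebra $A'=A\otimes\Lambda$, and let $\alpha'(t)=u\otimes1+1\otimes t$. This is a $p$-point of $G'$, and it is rigid, with $\eta=1\otimes\theta$. For an $A$-module $M$, let $M'$ be its inflation to $G'$. The K\"unneth formula gives
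$$X_{A'}=X_A\times\mathbb A^1,\qquad V_{G'}=V_G\times\mathbb A^1,\qquad X(M')=X(M)\times\mathbb A^1,$$
and under these identifications $v_{\alpha'}=(v_\alpha,1)$ and the map $X_{A'}\to V_{G'}$ is $\pi\times\mathrm{id}$. Also $M'_{\alpha'}=M_\alpha$. Since $\ad\alpha'(t)=\ad u\otimes1$, we have $A'(\alpha')=A(\alpha)\otimes\Lambda$, whose block idempotents are the $e\otimes1$. The projection $A'\to A$ takes $\alpha'$ to $\alpha$, so the induced map $A'(\alpha')\to A(\alpha)$ takes $\Br_{\alpha'}(\zeta\otimes1)$ to $\Br_\alpha(\zeta)$. Together with Lemma \ref{central}, this shows that $x(\alpha',e\otimes1)=(x(\alpha,e),1)$. The theorem for $\alpha'$ thus implies the theorem for $\alpha$, and we may assume that $\alpha$ is rigid.

\emph{The points are distinct.} Let $e$ be a block idempotent of $A(\alpha)$. We apply Proposition \ref{lift} to the group $G\times G$ and its $p$-point $\delta=\delta_{1,1}$, which is rigid by means of $\eta\otimes1$. The idempotent $\te\otimes1\in A^e$ commutes with $\delta(t)$. As $\ad u$ acts freely on $\te A\tf$ and $\tf A\te$, the operator $\ad\delta(t)$ acts freely on $\te A\tf\otimes A^{op}$ and $\tf A\te\otimes A^{op}$. The image of $\te\otimes1$ in $A^e(\delta)$ is therefore central.

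Take $M=N=A$ and $\phi=\mathrm{id}$. We obtain $\zeta\in\Ext^\bullet_{A^e}(A,A)=\HH^\bullet(A)$ such that $\Br_\delta(\zeta)$ is the stable class of left multiplication by $\te$ on $\delta^*A$. Now evaluate at $1\in\Tate(\delta^*A)=A(\alpha)$. By the description of \eqref{shapiro}, applied to $\Lambda$, restricting $\zeta$ along $\delta$ and composing with $k\to\delta^*A$ gives the image of $\zeta$ in $\Ho^\bullet(\Lambda,A)$. Hence
$$\Br_\alpha(\zeta)=e.$$
So $\zeta$ takes the value $1$ at $x(\alpha,e)$, and the value $0$ at $x(\alpha,e')$ for every other block $e'$.

\emph{The points fill out the fiber.} Suppose that $x\in X(M)$ and $\pi(x)=v_\alpha$. By repeated use of Proposition \ref{support}(2), there is a module $C$ in the thick subcategory generated by $M$ with $X(C)=k\cdot x$. Then $v_\alpha\in V_G(C)$, so $C_\alpha\ne0$ by Theorem \ref{fp}(1). Choose a block $e$ of $A(\alpha)$ with $eC_\alpha\neq0$. Then $eM_\alpha\neq0$ as well. By Lemma \ref{pair}, $x(\alpha,e)=c\cdot x$ for some $c\in k$. The class $\eta$ has degree $2$ and takes the value $1$ at both $x$ and $x(\alpha,e)$, so $c=1$.

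Taking for $M$ the sum of the simple modules completes the proof of (1). For arbitrary $M$, the preceding paragraph and (1) give one implication in (2). The other is Lemma \ref{pair}(1).
\end{proof}

\begin{cor}\label{criterion}
The map $X_B\to V_G(\mathcal B)$ is bijective if and only if each $B(\alpha)$ has at most one block. For the principal block, this is also equivalent to $\Ho^\bullet(G,k)\to\HH^\bullet(B_0)$ being an isomorphism modulo nilpotent elements.
\end{cor}

\begin{proof}
The first claim follows from the theorem, since the fiber over $0$ is the vertex. The map $\zeta\mapsto\zeta_k$ is a retraction of $\Ho^\bullet(G,k)\to\HH^\bullet(B_0)$, so it defines a section $V_G\to X_{B_0}$. Its kernel is nilpotent exactly when this section is onto, that is, when $\pi$ is injective on $X_{B_0}$.
\end{proof}

\begin{remark}
For a finite group and $\alpha$ as in Example \ref{groups}, the statement that $B_0(\alpha)$ has just one block is Brauer's third main theorem for the subgroup $E$. The corollary thus recovers Linckelmann's theorem on principal blocks.
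\end{remark}

\section{Flat-Points and Block Invariants}

Theorem \ref{main} uses $p$-points, and so involves the comultiplication of $kG$. We now single out the Brauer pairs that it produces by a property which refers only to the algebra $B$.

\begin{defn}
For a Brauer pair $(\beta,e)$ of a block $B$, let $D(\beta,e)$ be the class of $B$-modules $M$ with $eM_\beta\neq0$. Two pairs are \emph{equivalent} if they have the same class. A pair is \emph{maximal} if its class is not properly contained in that of another pair. We write $\mathcal P(B)$ for the set of equivalence classes of maximal Brauer pairs, and $\mathcal P(B)_M$ for the subset on which $M\in D(\beta,e)$.
\end{defn}

This differs from the definition of the space of flat-points in \cite{So1} in two ways: we record a block of the Brauer quotient, and we keep only the maximal classes.

\begin{thm}\label{intrinsic}
Let $B$ be a block of a finite group scheme $G$.
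\begin{enumerate}
\item The sets $\mathcal P(B)_M$ are the closed sets of a topology on $\mathcal P(B)$, and $(\beta,e)\mapsto k\cdot x(\beta,e)$ defines a homeomorphism
$$\mathcal P(B)\xrightarrow{\ \sim\ }\Proj X_B$$
taking $\mathcal P(B)_M$ to $\Proj X(M)$.
\item Every Brauer pair lies below exactly one element of $\mathcal P(B)$.
\item A Brauer pair is maximal if and only if it is equivalent to a pair $(\alpha,e)$ with $\alpha$ a $p$-point of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
For a line $\ell\subseteq X_B$, let $D(\ell)$ be the class of modules $M$ with $\ell\subseteq X(M)$. Let $(\beta,e)$ be a Brauer pair, and $\ell=k\cdot x(\beta,e)$. By Lemma \ref{pair}, $D(\beta,e)\subseteq D(\ell)$. By the same lemma, $D(\beta,e)$ contains the module $N_e$, whose variety is $\ell$. So $D(\beta,e)$ is contained in $D(\ell')$ for no other line $\ell'$.

If $\beta$ comes from a $p$-point, then $D(\beta,e)=D(\ell)$ by Theorem \ref{main}(2). Every line arises in this way, by Theorems \ref{fp}(1) and \ref{main}(1). Hence the classes $D(\ell)$ are pairwise incomparable, and they are precisely the classes of the maximal pairs. This proves (2) and (3), and gives a bijection $\mathcal P(B)\to\Proj X_B$ taking $\mathcal P(B)_M$ to $\Proj X(M)$. By Proposition \ref{support}(2), the latter sets are exactly the closed sets.
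\end{proof}

The blocks themselves can be recovered from the local data. This refines the connectedness of $\Proj V_G(\mathcal B)$ proved in \cite{So1}.

\begin{cor}
The space $\mathcal P(B)$ is empty if $B$ is a simple algebra, and is nonempty and connected otherwise.
\end{cor}

\begin{proof}
The variety $X_B$ is a point exactly when every simple $B$-module is projective. The map $\HH^\bullet(A^e)\to\Ext^\bullet_{A^e}(B,B)=\HH^\bullet(B)$ is onto, since it sends $\zeta\otimes1$ to $\zeta$. So $X_B$ is the variety of the indecomposable $G\times G$-module $B$, and Proposition \ref{support}(3) applies.
\end{proof}

\section{Frobenius Kernels}

Let $\bG$ be a simply connected semisimple group over $k$ with Coxeter number $h$. Throughout this section we assume that $p>h$, and we take $G=\bG_r$ for some $r\ge1$. Our conventions are those of \cite{J}. Thus $\bB$ is the Borel subgroup with negative roots, $\mathbf U$ is its unipotent radical, $W$ is the Weyl group, $\bX$ is the weight lattice, and $Q$ is the root lattice. Note that $p$ is odd and does not divide $[\bX:Q]$. A weight $\lambda$ is \emph{regular} if $\langle\lambda+\rho,\gamma^\vee\rangle\notin p\mathbb Z$ for all roots $\gamma$.

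The following is the case $I=\varnothing$ of \cite[Theorem 1.2]{AR}. It is modelled on a theorem for quantum groups in \cite{ABG}, and another proof is given in \cite{HKS}.

\begin{thm}\label{induction}
The functor $R\Ind_{\bB}^{\bG}$ is an equivalence from the triangulated subcategory of $D^b(\bB)$ generated by the characters $k_{p\mu}$, $\mu\in\bX$, to the bounded derived category of those $\bG$-modules whose composition factors have highest weights in $W\cdot0+p\bX$.
\end{thm}

Set $I_\mu=R\Ind_{\bB}^{\bG}k_{p\mu}$. By Kempf's vanishing theorem, $I_0=k$. We need two lemmas about the restrictions of these complexes to $G$.

\begin{lemma}\label{ext}
There are $\Ho^\bullet(G,k)$-linear isomorphisms
$$\Ext^*_G(I_\mu,I_\nu)\cong\Ho^*(G,I_{\nu-\mu}).$$
Moreover, the map $\Ho^\bullet(G,k)\to\Ext^\bullet_G(I_\mu,I_\mu)$ is bijective.
\end{lemma}

\begin{proof}
Let $K=k[\bG/G]$. Induction from $G$ to $\bG$ is exact, so $\Ext^*_G(I_\mu,I_\nu)=\Ext^*_{\bG}(I_\mu,I_\nu\otimes K)$, and $\Ho^\bullet(G,k)=\Ho^\bullet(\bG,K)$ acts by the cup product. The counits $I_\nu\to k_{p\nu}$ and $I_\mu\to k_{p\mu}$ give $\Ho^\bullet(\bG,K)$-linear maps
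$$\Ext^*_{\bG}(I_\mu,I_\nu\otimes K)\longrightarrow\Ext^*_{\bB}(I_\mu,k_{p\nu}\otimes K)\longleftarrow\Ext^*_{\bB}(k_{p\mu},k_{p\nu}\otimes K).$$
The first is bijective by adjunction and the tensor identity. The second is bijective by Theorem \ref{induction}, because $K$ is a union of finite dimensional modules with weights in $p\bX$. The right-hand term depends only on $\nu-\mu$, and when $\mu=\nu$ the identity maps at the two ends correspond. Both claims follow on comparing $(\mu,\nu)$ with $(0,\nu-\mu)$.
\end{proof}

\begin{lemma}\label{faithful}
Let $\gamma$ be a simple root. If $z\in\Ho^\bullet(G,k)$ annihilates $\Ho^*(G,I_{-\gamma})$, then $z$ is nilpotent.
\end{lemma}

\begin{proof}
Put $E=\mathbb G_{a(r)}$. By \cite[Theorem 5.2]{SFB}, it suffices to show that $\phi^*z$ is nilpotent for every homomorphism $\phi:E\to G$. Since $p>h$, every such $\phi$ is conjugate to one with image in $\mathbf U$ (see \cite{So2}). The annihilator in question is stable under $\bG(k)$, so we may assume that $\phi$ has image in $\mathbf U$.

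Let $\mathcal L$ be the line bundle on $Y=\bG/\bB$ of weight $-p\gamma$. Then $\Ho^*(G,I_{-\gamma})$ is the equivariant cohomology $\Ho^*_G(Y,\mathcal L)$. It receives a restriction map from $\Ho^*_{\bG}(Y,\mathcal L)=\Ho^*(\bB,k_{-p\gamma})$. We will find a closed subvariety $Z\subseteq Y$ such that $E$ acts trivially on $Z$ and on $\mathcal L|_Z$, and such that the restriction map
\begin{equation}\label{restriction}
\Ho^*_G(Y,\mathcal L)\longrightarrow\Ho^*_E(Z,\mathcal L)=\Ho^*(E,k)\otimes\Ho^*(Z,\mathcal L)
\end{equation}
is nonzero. It then follows that $\phi^*z$ is a zero divisor in $\Ho^*(E,k)$. This ring is the tensor product of an exterior algebra with a polynomial algebra on classes $x_0,\dots,x_{r-1}$ of degree $2$ \cite[I.4]{J}. Its zero divisors are nilpotent, so this will finish the proof.

Let $\mathbf P\supset\bB$ be the minimal parabolic subgroup attached to $\gamma$. Let $q:\mathbf U\to\mathbb G_a$ be the projection onto the root subgroup for $-\gamma$, whose kernel is the unipotent radical of $\mathbf P$.

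Suppose first that $q\phi\neq0$, and let $Z$ be the base point of $Y$. The $2$-cocycle $((a+b)^p-a^p-b^p)/p$ on $\mathbb G_a$ is homogeneous of degree $p$, so its pullback along $q$ defines a class in $\Ho^2(\bB,k_{-p\gamma})$. If $q\phi(a)=\sum_{i<r}c_ia^{p^i}$, then the image of this class under \eqref{restriction} is $\sum_ic_i^px_i$, with the standard choice of the $x_i$. This is nonzero.

Suppose next that $q\phi=0$, and let $Z=\mathbf P/\bB\cong\mathbb P^1$. The unipotent radical of $\mathbf P$ acts trivially on $Z$ and $\mathcal L|_Z$, and hence so does $E$. Let $\varpi$ be the fundamental weight for $\gamma$, and let $V=\Ind_{\bB}^{\mathbf P}k_\varpi$, which has dimension two. The exact sequence
$$0\to k_{-p\gamma}\to V^{(1)}\otimes k_{-p\varpi}\to k\to0$$
defines a class in $\Ho^1(\bB,k_{-p\gamma})$. The associated sequence of bundles on $Z$ is
$$0\to\mathcal O(-2p)\to\mathcal O(-p)^{\oplus2}\to\mathcal O\to0.$$
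It does not split, as the middle term has no nonzero sections. So \eqref{restriction} is again nonzero.
\end{proof}

\begin{thm}\label{third}
Let $p>h$ and $r\geq1$. Let $B$ be the principal block of $G=\bG_r$, or more generally any block containing a simple module of regular highest weight. Then
$$\Ho^\bullet(G,k)\to\HH^\bullet(B)$$
is an isomorphism modulo nilpotent elements. Consequently $X_B\cong V_G$, and $B(\alpha)$ has exactly one block for every $p$-point $\alpha$.
\end{thm}

\begin{proof}
For $\lambda\in\bX$, let $e_\lambda$ be the central idempotent of $k\bG_1$ belonging to the linkage class $W\cdot\lambda+p\bX$ \cite[II.9.22]{J}. It is fixed by the connected group $\bG$, so it is central in $A$. The simple modules for $e_\lambda A$ are the $L(\mu)$ with $\mu$ a $p^r$-restricted weight in this class. It suffices to prove the first assertion for $e_\lambda A$, with $\lambda$ in the interior of the fundamental alcove. Its degree zero part then shows that $e_\lambda A$ is a single block.

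We begin with $\lambda=0$. The map $\zeta\mapsto\zeta_k$ is a retraction from $\HH^\bullet(e_0A)$ to $\Ho^\bullet(G,k)$. So we must show that a homogeneous class $\zeta$ with $\zeta_k=0$ is nilpotent. By Lemma \ref{ext}, $\zeta$ acts on $I_\mu$ as a unique class $z_\mu\in\Ho^\bullet(G,k)$, and $z_0=0$. Because $\zeta$ commutes with all morphisms in $D^b(G)$, the difference $z_\mu-z_{\mu-\gamma}$ annihilates
$$\Ext^*_G(I_\mu,I_{\mu-\gamma})\cong\Ho^*(G,I_{-\gamma})$$
for each simple root $\gamma$. By Lemma \ref{faithful} this difference is nilpotent. Hence $z_\mu$ is nilpotent for all $\mu\in Q$, and $\zeta$ acts nilpotently on every object in the thick subcategory of $D^b(G)$ generated by these $I_\mu$.

This subcategory contains every simple $e_0A$-module $L(\mu)$. To see this, choose a dominant weight $\nu$ with $\mu+p^r\nu\in Q$, which is possible as $p\nmid[\bX:Q]$. By Steinberg's tensor product theorem, $L(\mu+p^r\nu)$ restricts to $G$ as a sum of copies of $L(\mu)$. By Theorem \ref{induction}, it lies in the triangulated subcategory of $D^b(\bG)$ generated by all the $I_{\mu'}$. Decomposing under the center of $\bG$ shows that only those with $p\mu'\in Q$ are needed, and for these $\mu'\in Q$. Thus $\zeta$ vanishes on the variety of every simple $e_0A$-module, and it is nilpotent by Proposition \ref{support}(1).

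For general $\lambda$, consider the exact adjoint functors
$$F=e_\lambda(L(\lambda)\otimes-),\qquad F'=e_0(L(\lambda)^*\otimes-)$$
between $e_0A$-modules and $e_\lambda A$-modules. The same formulas define functors on $\bG$-modules. Since $p\nmid[\bX:Q]$, the linkage classes of $\bG$ inside $W\cdot\lambda+p\bX$ are distinguished by the center of $\bG$, and likewise for $W\cdot0+p\bX$. So on $\bG$-modules $F$ is a direct sum of translation functors between regular weights, one for each coset of $Q$, and it is an equivalence by \cite[II.7.9]{J}. All simple $G$-modules extend to $\bG$. The unit and counit of the adjunction are therefore isomorphisms on simple $G$-modules, and by exactness on all $G$-modules in these blocks.

Thus $F$ is a Morita equivalence. It induces an isomorphism $\zeta\mapsto\zeta'$ from $\HH^\bullet(e_0A)$ to $\HH^\bullet(e_\lambda A)$ with $\zeta'_{FM}=F(\zeta_M)$. For $z\in\Ho^\bullet(G,k)$ we also have $z_{FM}=F(z_M)$. So $z'-z$ acts as zero on all $e_\lambda A$-modules, and is nilpotent. The assertion for $\lambda$ now follows from that for $0$. The final statement is a consequence of Theorem \ref{main}(1).
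\end{proof}

\begin{remark}
The theorem extends to any connected reductive group with $p>h$. Its $r$-th Frobenius kernel is the direct product of a diagonalizable group scheme and the $r$-th Frobenius kernel of the simply connected cover of the derived group. For singular blocks, and for $p\le h$, Theorems \ref{main} and \ref{intrinsic} still describe $X_B$, but we have not determined the blocks of the Brauer quotients in those cases.
\end{remark}

\end{document}
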